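\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\err}{err}

\title{Rotor-Router Aggregation on General Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Landau and Levine proved that rotor-router aggregation on a regular tree fills out perfect balls when the initial rotors are acyclic. We study the model on an arbitrary infinite, locally finite tree, with arbitrary initial rotors. A tree without leaves yields perfect balls from every initial configuration if and only if it is spherically symmetric. On other trees the role of the ball is played by the divisible sandpile, and we find the worst-case distance between the two clusters of size $n$. It is one layer for trees of minimum degree at least three, of order $\sqrt{\log n}$ for trees without leaves, and of order $n^{1/3}$ for general trees. In particular, the fluctuations can be unbounded even on a leafless tree of maximum degree three.
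\end{abstract}

\section{Introduction}

Let $T$ be an infinite, locally finite tree with a distinguished vertex $o$, the origin. Fix at each vertex a cyclic ordering of its neighbors, and a rotor pointing to one of them. In \emph{rotor-router walk}, introduced by Priezzhev et al.\ \cite{PDDK}, a chip leaves a vertex by advancing the rotor there one place in the ordering and then following it. \emph{Rotor-router aggregation} is the sequence of sets $A_1=\{o\},A_2,\ldots$ in which $A_n$ is obtained by releasing a chip at $o$ and adding to $A_{n-1}$ the first vertex outside $A_{n-1}$ that the chip reaches. The rotors are never reset.

Write $|x|$ for the distance from $o$ to $x$, and let $B_r=\{x:|x|\le r\}$ and $b_r=\#B_r$. Landau and Levine \cite{LL} showed that $A_{b_r}=B_r$ for all $r$ if $T$ is regular of degree at least $3$ and no two neighboring rotors initially point at each other. Our first result removes the condition on the rotors and identifies the trees on which the conclusion holds. We root $T$ at $o$ and call a vertex with no children a \emph{leaf}. The tree is \emph{spherically symmetric} if the number of children of $x$ depends only on $|x|$.

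\begin{theorem}\label{ball}
Let $T$ have no leaves. Then $A_{b_r}=B_r$ for all $r$ and all initial rotor configurations if and only if $T$ is spherically symmetric.
\end{theorem}

The sufficiency of symmetry is close to known results. Angel and Holroyd \cite[Proposition 22]{AH} have an exact result for finite regular trees which holds for all initial rotors, and sufficiency can also be extracted from the least action principle of \cite{FL,KL}. Our main concern is what happens when there is no symmetry.

The natural replacement for the ball is the \emph{divisible sandpile} of Levine and Peres \cite{LP}. Mass $n$ starts at $o$, and each vertex holding more than unit mass repeatedly shares the excess equally among its neighbors. The limiting mass distribution is
\[ \nu_n(x)=n\,1_{\{x=o\}}+\sum_{y\sim x}\big(w_n(y)-w_n(x)\big), \]
where the \emph{odometer} $w_n$ is the unique finitely supported function with
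\begin{equation}\label{obstacle}
w_n\ge0,\qquad \nu_n\le1,\qquad \nu_n(x)=1 \text{ whenever } w_n(x)>0.
\end{equation}
We take (\ref{obstacle}) as the definition. Let
\[ D_n=\{x:\nu_n(x)=1\},\qquad D_n^+=\{x:\nu_n(x)>0\}. \]
Define $\err(n)$ to be the least integer $K\ge0$ such that every vertex of $D_n$ is within distance $K$ of $A_n$, and every vertex of $A_n$ is within distance $K$ of $D_n^+$. Thus $\err(n)=0$ means that $D_n\subset A_n\subset D_n^+$. The Hausdorff distance between $A_n$ and $D_n$ is either $\err(n)$ or $\err(n)+1$.

\begin{theorem}\label{upper}
The following hold for all cyclic orderings, all initial rotor configurations and all $n\geq1$.
\begin{itemize}
\item[(i)] If every vertex other than $o$ has degree at least $3$, then $\err(n)\le1$.
\item[(ii)] If $T$ has no leaves, then $\err(n)\le 4\big\lceil 8\sqrt{\log(n+1)}\,\big\rceil$.
\item[(iii)] For every $T$ we have $\err(n)\le\lceil(4n)^{1/3}\rceil$.
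\end{itemize}
\end{theorem}

No bound on the degrees is assumed. One might hope that the error is bounded on all trees, or at least on all leafless trees of bounded degree. This is false: the first bound is best possible, and the other two are best possible up to constant factors.

\begin{theorem}\label{lower}
There is a constant $c>0$ for which the following hold.
\begin{itemize}
\item[(i)] There are a tree of minimum degree $3$ and a rotor configuration with $\err(11)=1$.
\item[(ii)] For every sufficiently large $n$ there are a leafless tree of maximum degree $3$ and a rotor configuration with $\err(n)\ge c\sqrt{\log n}$. There is also a single such tree and configuration for which this holds for infinitely many $n$.
\item[(iii)] For every sufficiently large $n$ there are a tree and a rotor configuration with $\err(n)\ge cn^{1/3}$.
\end{itemize}
\end{theorem}

Earlier shape theorems for rotor-router aggregation concern particular graphs, such as $\mathbb Z^d$ \cite{LP}, the layered square lattice \cite{KL} and the Sierpinski gasket \cite{CK}. Apart from regular trees, the best studied tree is the comb. Huss and Sava found the exact cluster there for one initial configuration \cite{HS1}, and used the divisible sandpile to give an inner bound for arbitrary configurations \cite{HS2}. Theorem~\ref{upper}(ii) gives both inner and outer bounds on the comb, for all configurations, with error $O(\sqrt{\log n})$. The work of Angel and Holroyd \cite{AH} treats general trees, but concerns the number of chips escaping to infinity rather than the shape of the cluster.

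In section~2 we derive a recursion for the number of chips retained by a branch of the tree, and prove Theorem~\ref{ball}. In section~3 we show that the divisible sandpile obeys the same recursion, and reduce the comparison of the two models to a problem about two sequences indexed by a path. Theorem~\ref{upper} is proved in section~4, where the key step is a Wronskian-type identity for these sequences. In section~5 we use the same identity to prove Theorem~\ref{lower}. Section~6 contains an open question.

\section{Full Turns and Perfect Balls}

For $v\ne o$ write $\bar v$ for the parent of $v$, and $T_v$ for the \emph{branch} consisting of $v$ and its descendants. Start with $T_v$ unoccupied and send $t$ chips, one at a time, from $\bar v$ to $v$. Each walks until it either occupies a new vertex of $T_v$ or returns to $\bar v$. Let $S_v(t)$ be the resulting occupied set, and let $F_v(t)=\#S_v(t)$. The set $S_v(t)$ increases with $t$ and depends only on the rotors in $T_v$. Note that $A_n\cap T_v=S_v(t)$, where $t$ is the number of steps from $\bar v$ to $v$ made during the formation of $A_n$.

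The next lemma is a relative of the branch recursions for escape sequences in \cite{LL} and \cite[section 5]{AH}. The point is that it does not involve the rotor at $v$. Sums and unions over $c$ run over the children of $v$.

\begin{lemma}\label{turns}
Let $v$ be a vertex and $s\ge0$ an integer, and put
\[ S=\{v\}\cup\bigcup_c S_c(s),\qquad m=\#S=1+\sum_c F_c(s). \]
If $v\ne o$, then $S_v(s+m)=S$. If $v=o$, then $A_m=S$.
\end{lemma}

\begin{proof}
Let $v\neq o$, and send in $s+m$ chips. If the rotor at $v$ makes at most $s$ full turns' worth of moves, then it sends at most $s$ chips to each neighbor. So $S_v(s+m)\subset S$, and at most $s$ chips return to $\bar v$. Otherwise it sends at least $s$ chips to each neighbor, so $S_v(s+m)\supset S$ and at least $s$ chips return. Each of the $s+m$ chips either stays or returns, so equality holds in both cases. For the same reason $A_m$ contains or is contained in $S$ when $v=o$, and both sets have $m$ elements.
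\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
Fix $r$. Call $v\ne o$ \emph{symmetric} if, for each $j<r$, all vertices of $T_v$ at level $j$ have the same number of children. For such $v$ with $|v|\le r+1$, let $a(v)$ be the sum of $\#(T_x\cap B_r)$ over the vertices $x$ of a downward path from $v$ to level $r+1$. This does not depend on the path. We have $a(v)=0$ if $|v|=r+1$, and otherwise $a(v)=a(c)+\#(T_v\cap B_r)$ for each child $c$. By Lemma~\ref{turns} and induction on $r+1-|v|$,
\begin{equation}\label{sym}
S_v(a(v))=T_v\cap B_r
\end{equation}
for all initial rotors. If $T$ is spherically symmetric, then $a(c)$ is the same for all children $c$ of $o$, and one more application of Lemma~\ref{turns} gives $A_{b_r}=B_r$.

Suppose now that $T$ is not spherically symmetric, and let $r-1$ be the first level on which the number of children is not constant. Choose $y,y'$ on this level, as close together as possible, such that $y$ has fewer children than $y'$. Let $v$ be their last common ancestor, and let $c,c'$ be the children of $v$ with $y\in T_c$ and $y'\in T_{c'}$. Then $c$ and $c'$ are symmetric, and $a(c)<a(c')$. Pick $z\in T_c$ at level $r+1$ and $z'\in T_{c'}$ at level $r$. Set the rotors on the path from $c$ to $z$ so that the first exit from each vertex is toward $z$. Let the rotors on the path from $c'$ to $z'$ point toward $z'$, so that this is the last exit of each turn. Finally, let the first exit from $v$ be to $c$.

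Assume that $A_{b_r}=B_r$. Let $x$ be followed by $x^+$ on the first path. If $x$ has sent at most $a(x^+)$ chips to $x^+$, then it has sent at most that many to every neighbor. By (\ref{sym}) it has then received at most $a(x^+)+\#(T_x\cap B_r)=a(x)$ chips from its parent. As $z$ has received no chip, $c$ has received at most $a(c)$ chips from $v$. On the second path the same argument works with ``at least'' in place of ``at most.'' As $z'$ has received at least $1=a(z')$ chip, $c'$ has received at least $a(c')>a(c)$ chips from $v$. This contradicts the choice of the rotor at $v$.
\end{proof}

\section{The Divisible Sandpile on a Tree}

We define continuous analogues $f_v:[0,\infty)\to[0,\infty)$ of the functions $F_v$ by
\begin{equation}\label{fdef}
f_v(t)=t\ \ (0\le t\le1),\qquad f_v\big(s+1+P(s)\big)=1+P(s)\ \ (s\ge0),
\end{equation}
where $P=\sum_c f_c$. If all the $f_c$ are continuous, piecewise linear and nondecreasing on $[0,k]$, then (\ref{fdef}) defines $f_v$ on $[0,k+1]$ with the same properties. So all the $f_v$ are well defined by induction on $k$.

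\begin{lemma}\label{fprop}
Each $f_v$ is concave, satisfies $f_v(t)\le t$, and is unbounded if $T_v$ is infinite. If $T$ has no leaves, then $f_v(t)/\sqrt t$ is nondecreasing. If every vertex other than $o$ has degree at least $3$, then $f_v$ has slope at least $1/2$.
\end{lemma}

\begin{proof}
We use right derivatives and induct on $\lfloor t\rfloor$, for all $v$ at once. For $t=s+1+P(s)$ we have $f_v'(t)=P'(s)/(1+P'(s))$. This gives concavity and $f_v'\le1$. It also gives the last assertion, since two children of slope at least $1/2$ make $P'\ge1$. If $T_v$ is infinite, apply $\sup f_v\ge1+\sup f_c$ along an infinite path.

When there are no leaves we claim that $(1+f_v)f_v'\ge1$ and $2tf_v'\ge f_v$. Both hold for $t<1$. If they hold for the children at $s$, then they hold for the nonempty sum $P$ at $s$, and at $t=s+1+P(s)$ we get
\[ (1+f_v)f_v'=\frac{P'+(1+P)P'}{1+P'}\ge1,\qquad
2tf_v'-f_v=\frac{(2sP'-P)+((1+P)P'-1)}{1+P'}\ge0. \]
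The second inequality says that $f_v(t)/\sqrt t$ is nondecreasing.
\end{proof}

The sum of $f_c$ over the children of $o$ is concave and unbounded, hence strictly increasing. Define a function $w$ by
\begin{equation}\label{wdef}
1+\sum_{c}f_c(w(o))=n,\qquad w(y)=w(\bar y)-f_y(w(\bar y))\quad(y\ne o).
\end{equation}
By (\ref{fdef}) we have $0\le w(y)\le\max(0,w(\bar y)-1)$, so $w$ has finite support. The associated mass is $1$ at $o$ and $\min(1,w(\bar y))$ at $y\ne o$. Hence $w$ satisfies (\ref{obstacle}), and $w=w_n$. (For uniqueness, note that if the difference of two solutions has a positive maximum, then by (\ref{obstacle}) the maximum is also attained at all neighbors of a maximizer, contradicting finite support.)

Write
\[ \tau_k=\frac{k(k+1)}2,\qquad \psi(t)=\sqrt{2t+\tfrac14}, \]
so that $\psi(\tau_k)=k+\frac12$. The next lemma compares $F_v$ with $f_v$. Its proof adds up the rounding errors of the rotors along a path, in the spirit of the discrepancy bounds of \cite{HP}. Part (iii) is the analogue for aggregation of \cite[Theorem 2(ii)]{AH}.

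\begin{lemma}\label{compare}
Let $\ell(s)=\psi(s)-\frac12$. If every vertex other than $o$ has degree at least $3$, we may instead take $\ell(s)=\log_2(1+s)$. Let $t\ge0$ be an integer and let $s\ge0$ be real.
\begin{itemize}
\item[(i)] If $t\le s-\ell(s)$, then $F_v(t)\le f_v(s)$. In particular this holds if $\psi(s)\ge\psi(t)+1$.
\item[(ii)] If $t\ge s+\ell(s)$, then $F_v(t)\ge f_v(s)$. In particular this holds if $\psi(t)\ge\psi(s)+1$.
\item[(iii)] If every rotor in $T_v$ initially points to the parent of its vertex, then $F_v(t)\ge f_v(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $w(\bar v)=s$, extend $w$ to $T_v$ by the second formula in (\ref{wdef}), and let $\mu(y)=f_y(w(\bar y))$. Call $y$ \emph{full} if $w(\bar y)\ge1$. If $y$ is full, then $\mu(y)$ is one more than the sum of $\mu$ over its children. Otherwise $\mu(y)<1$ and $w(y)=0$. Along any downward path $v=y_1,\ldots,y_k$ we have
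\begin{equation}\label{pathf}
s=\sum_{j=1}^k\mu(y_j)+w(y_k).
\end{equation}
If $y_1,\ldots,y_{k-1}$ are full, then $k-1\le\ell(s)$. Indeed, in general $\mu(y_j)\ge k-j$, so $s\ge\tau_{k-1}$. Under the degree assumption, Lemma~\ref{fprop} gives $w(\bar y)\ge2w(y)+1$ for full $y$, so $s\ge2^{k-1}-1$.

Now send $t$ chips to $v$. Let $m(y)=\#(S_v(t)\cap T_y)$, and let $I(y)$ and $O(y)$ count the steps from $\bar y$ to $y$ and from $y$ to $\bar y$. Then $I(y)=m(y)+O(y)$, so
\begin{equation}\label{pathF}
t=\sum_{j=1}^k m(y_j)+O(y_k)-\sum_{j=2}^k\big(I(y_j)-O(y_{j-1})\big).
\end{equation}
Each term of the last sum compares two exits from the same rotor, so it lies in $\{-1,0,1\}$. In case (iii) it is nonnegative.

Suppose $m(v)>\mu(v)$. A full vertex with $m>\mu$ has a child with $m>\mu$. We can therefore follow a path on which $m>\mu$ until the first vertex $y_k$ that is not full. Since $w(y_k)=0$, equations (\ref{pathf}) and (\ref{pathF}) give $s<t+k-1\le t+\ell(s)$. This proves (i).

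Suppose $m(v)<\mu(v)$. An occupied vertex with $m<\mu$ is full and has a child with $m<\mu$. Follow a path on which $m<\mu$ until the first unoccupied vertex $y_k$. Since $O(y_k)=0$, we get $t<s+k-1\le s+\ell(s)$, and in case (iii) we get $t<s$. This proves (ii) and (iii). The reformulations in terms of $\psi$ follow from $t=\frac12\psi(t)^2-\frac18$.
\end{proof}

We next compute when a given vertex joins each cluster. Let $x=x_0,x_1,\ldots,x_h=o$ be the path from $x$ to the origin. For $i\ge1$, the \emph{side children} of $x_i$ are its children other than $x_{i-1}$. Let $g$ be one of the two families $f$ and $F$. Starting from $t_0$ and $m_0$, define
\begin{equation}\label{rec}
t_i=t_{i-1}+m_{i-1},\qquad \alpha_i=\sum_{c}g_c(t_i),\qquad m_i=m_{i-1}+1+\alpha_i,
\end{equation}
where the sum is over the side children of $x_i$. We say that the solution has \emph{head start} $k$ if $t_0=\tau_k$ and $m_0=k+1$. In that case we write $\sigma_g(x,k)=m_h$, and we abbreviate $\sigma_g(x,0)$ to $\sigma_g(x)$.

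The recursion is monotone in $t_0$ and $m_0$, so $\sigma_g(x,k)$ increases with $k$. If $z$ is a descendant of $x$ at distance $k$, then
\begin{equation}\label{headstart}
\sigma_g(z)\ge\sigma_g(x,k).
\end{equation}
Equality holds if $x$ and the vertices between $x$ and $z$ have one child each.

\begin{lemma}\label{times}
If $n\ge\sigma_F(x)$ then $x\in A_n$, and if $n\le\sigma_F(x)$ then no child of $x$ is in $A_n$. We have $x\in D_n$ if and only if $n\ge\sigma_f(x)$, and if $n>\sigma_f(x)$ then all children of $x$ are in $D_n^+$.
\end{lemma}

\begin{proof}
The case $x=o$ is clear. Otherwise take head start $0$. By induction on $i$, using Lemma~\ref{turns} or (\ref{fdef}), we have $g_{x_i}(t_{i+1})=m_i$ for $i<h$. For $g=F$ and $n=m_h$, Lemma~\ref{turns} then gives $A_n\cap T_{x_i}=S_{x_i}(t_{i+1})$ for $i=h-1,\ldots,0$. In particular $A_n\cap T_x=S_x(1)=\{x\}$, which proves the first sentence.

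For $g=f$ and $n=m_h$, equation (\ref{wdef}) gives $w_n(x_i)=t_i$, so $w_n(\bar x)=1$ and $w_n(x)=0$. The second sentence follows because $w_n(o)$ is strictly increasing in $n$, and $t-f_y(t)$ vanishes on $[0,1]$ and is strictly increasing on $[1,\infty)$.
\end{proof}

In a spherically symmetric tree the proof of (\ref{sym}) applies equally to $f$, so $\sigma_f(x)=\sigma_F(x)=b_{|x|}$ and $D_{b_r}=B_r$. In general the two numbers differ, and they control the error as follows.

\begin{lemma}\label{reduce}
Let $K\ge1$, and let $z$ denote a descendant of $x$ at distance $K$.
\begin{itemize}
\item[(i)] Suppose that $\sigma_g(x)\le\sigma_{g^*}(z)$ for all such $x,z$ and both orderings $\{g,g^*\}=\{f,F\}$ for which $\sigma_{g^*}(z)\le n$. Then $\err(n)\le K$.
\item[(ii)] If $\sigma_f(z)\le\sigma_F(x)=n$ for some such $x,z$, then $\err(n)\ge K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Vertices of $B_K$ are within distance $K$ of $o$, which lies in both clusters. If $z\in D_n$ and $|z|>K$, then $\sigma_F(x)\le\sigma_f(z)\le n$, so $x\in A_n$. If $y\in A_n$ and $|y|>K$, take $z=\bar y$. Then $\sigma_f(x)\le\sigma_F(z)<n$, so the children of $x$ are in $D_n^+$, and one of them is at distance $K$ from $y$.

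(ii) We have $z\in D_n$, while the connected set $A_n$ contains no child of $x$.
\end{proof}

\section{Upper Bounds}

Throughout this section $\{g,g^*\}=\{f,F\}$, and we compare two solutions of (\ref{rec}) along the same path $x_0,\ldots,x_h$. The first uses $g$. The second, marked with stars, uses $g^*$ and starts ahead. Our task is to show that it is still ahead at the origin, in the sense that $m_h^*\ge m_h$. We write
\[ \psi_i=\psi(t_i),\qquad \chi_i=\psi(t_i^*),\qquad P_i=\sum_c f_c, \]
where the sum is over the side children of $x_i$.

\begin{proof}[Proof of Theorem~\ref{upper}(i)]
Let $z$ be a child of $x$. We must show that $\sigma_g(x)\le\sigma_{g^*}(z)$, and we may assume $x\ne o$. The first solution has head start $0$, so $m_0=t_1=1$. The second is the solution defining $\sigma_{g^*}(z)$, indexed so that $x_0=x$. It has $t_0^*=1$, $m_0^*\ge3$ and $t_1^*\ge4$. Put
\[ e_i=t_i^*-t_i-\log_2(1+t_i^*). \]
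We show by induction that $e_i\ge\frac12$ and $m^*_{i-1}-m_{i-1}\ge2$. This holds for $i=1$, since $3-\log_25>\frac12$.

Assume it for $i$, and let $x_i$ have $N$ side children. For a side child $c$, Lemma~\ref{compare} with $\ell(s)=\log_2(1+s)$ gives $F_c(t_i)\le f_c(t_i^*-e_i)$ if $g=F$, and $F_c(t_i^*)\ge f_c(t_i+e_i)$ if $g=f$. As $f_c$ has slope at least $\frac12$, in either case $\alpha_i^*-\alpha_i\ge N/4$. Hence $m_i^*-m_i\ge2+N/4$. Also $m^*_{i-1}\le t_i^*$ and $\alpha_i^*\le Nt_i^*$, so $1+t^*_{i+1}\le(N+2)(1+t_i^*)$. Therefore
\[ e_{i+1}-e_i\ge2+N/4-\log_2(N+2)\ge0, \]
where we used $2^u\ge u+\frac12$ with $u=N/4$. This completes the induction, and Lemma~\ref{reduce} applies with $K=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}(iii)]
Since $\err(n)\le n-1$, we may assume $n\ge3$, so that $K=\lceil(4n)^{1/3}\rceil\ge3$. Give the two solutions head starts $0$ and $K$. By (\ref{headstart}) and Lemma~\ref{reduce}, it suffices to show that $m_h^*\le n$ implies $m_h\le m_h^*$.

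We first claim that if $t_i^*-t_i\ge\tau_K$, then
\begin{equation}\label{smallloss}
\alpha_i-\alpha_i^*\le4\alpha_i^*/K^2.
\end{equation}
If $\chi_i\ge\psi_i+1$, then $\alpha_i\le\alpha_i^*$ by Lemma~\ref{compare}. Otherwise $\tau_K\le\frac12(\chi_i^2-\psi_i^2)<\chi_i$, so $\chi_i-\frac32>K^2/2$. Define $s_\pm$ by $\psi(s_\pm)=\chi_i\pm1$. Lemma~\ref{compare} and the concavity of $P_i$ give
\begin{align*}
\alpha_i&\le P_i(s_+)\le\frac{s_+}{t_i^*}\,\alpha_i^* &&\text{if }g=F,\\
\alpha_i&\le P_i(t_i^*)\le\frac{t_i^*}{s_-}P_i(s_-)\le\frac{t_i^*}{s_-}\,\alpha_i^* &&\text{if }g=f.
\end{align*}
The two ratios equal $1+2/(\chi_i-\frac12)$ and $1+2/(\chi_i-\frac32)$, which proves (\ref{smallloss}).

If $m_j^*\ge m_j$ for all $j<i$, then $t_j^*-t_j\ge\tau_K$ for all $j\le i$, and so
\[ m_i^*-m_i\ge K-\frac4{K^2}\sum_{j=1}^i\alpha_j^*\ge K-\frac{4n}{K^2}\ge0. \]
The result follows by induction on $i$.
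\end{proof}

Part (ii) is more delicate. Along a stretch of the path with no side children starting from $x_0$, both $\psi_i$ and $\chi_i$ increase at unit speed, so it is natural to measure the lead by
\[ C_i=\chi_i-\psi_i. \]
Rounding in the side branches can wear this lead down. We will see that a lead of size $K$ can be lost only if the total mass is exponential in $K^2$. Let
\[ p_i=\psi_{i+1}-\psi_i,\qquad q_i=\chi_{i+1}-\chi_i,\qquad \Gamma_i^*=\sum_{j=1}^i\alpha_j^*, \]
so that $C_{i+1}-C_i=q_i-p_i$. A bar on $\psi_i$, $\chi_i$ or $C_i$ denotes the average of the terms with indices $i$ and $i+1$. Then $m_i=\bar\psi_ip_i$ and $m_i^*=\bar\chi_iq_i$. Finally, put
\[ Y_i=\big(\bar\psi_i\bar\chi_i-\tfrac14\big)(C_{i+1}-C_i),\qquad G_i=\tfrac12(p_iq_i-1)\bar C_i. \]

\begin{lemma}\label{wronskian}
Give the two solutions arbitrary head starts. Then $p_0=q_0=1$ and $Y_0=G_0=0$. For $i\ge1$ we have $p_i,q_i\ge1$ and
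\begin{align}
\psi_i(p_i-p_{i-1})&=1+\alpha_i-\tfrac12(p_i^2+p_{i-1}^2),\label{speed}\\
q_i^2-1&\ge(\Gamma_i^*/\bar\chi_i)^2,\label{energy}\\
Y_i-Y_{i-1}&=G_i+G_{i-1}-(\chi_i\alpha_i-\psi_i\alpha_i^*).\label{identity}
\end{align}
\end{lemma}

\begin{proof}
The initial values follow from $\psi(\tau_k)=k+\frac12$. Equation (\ref{speed}) is the relation $t_{i+1}-2t_i+t_{i-1}=1+\alpha_i$ written in terms of $\psi$.

From $t_i^*+t^*_{i+1}+\frac14=\bar\chi_i^2+\frac14q_i^2$ we obtain
\[ (q_i^2-1)\big(\bar\chi_i^2-\tfrac14\big)=m_i^*(m_i^*-1)-2t_i^*. \]
The right side vanishes for $i=0$. Its increment from $i-1$ to $i$ is
\[ \alpha_i^*(m_i^*+m_{i-1}^*)\ge(\Gamma_i^*)^2-(\Gamma_{i-1}^*)^2. \]
This proves (\ref{energy}) and $q_i\ge1$. In the same way $p_i\ge1$.

Let $W_i=\bar\psi_im_i^*-\bar\chi_im_i=\bar\psi_i\bar\chi_i(q_i-p_i)$. Substituting $\bar\psi_i=\psi_i+p_i/2$ and $\bar\psi_{i-1}=\psi_i-p_{i-1}/2$, and likewise for $\chi$, gives
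\begin{align*}
W_i&=\psi_im_i^*-\chi_im_i+\tfrac12p_iq_i\bar C_i,\\
W_{i-1}&=\psi_im_{i-1}^*-\chi_im_{i-1}-\tfrac12p_{i-1}q_{i-1}\bar C_{i-1}.
\end{align*}
Subtracting and using (\ref{rec}),
\[ W_i-W_{i-1}=G_i+G_{i-1}-(\chi_i\alpha_i-\psi_i\alpha_i^*)+\tfrac12(\bar C_i+\bar C_{i-1})-C_i. \]
The last two terms add up to $\frac14(C_{i+1}-2C_i+C_{i-1})$. Since $Y_i=W_i-\frac14(C_{i+1}-C_i)$, this is (\ref{identity}).
\end{proof}

\begin{lemma}\label{defect}
If $T$ has no leaves and $C_i\ge1$, then $\alpha_i\le\alpha_i^*$ and $\chi_i\alpha_i-\psi_i\alpha_i^*\le\alpha_i^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{fprop}, the ratio $P_i(s)/\psi(s)$ is nondecreasing, because $\sqrt s/\psi(s)$ is. If $g=F$, take $s$ with $\psi(s)=\psi_i+1$. Lemma~\ref{compare} gives $\alpha_i\le P_i(s)\le\alpha_i^*(\psi_i+1)/\chi_i$. If $g=f$, take $s$ with $\psi(s)=\chi_i-1$. Then $\alpha_i^*\ge P_i(s)\ge\alpha_i(\chi_i-1)/\psi_i$. Both assertions follow in each case.
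\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}(ii)]
Let $K=\lceil8\sqrt{\log(n+1)}\,\rceil$, and give the two solutions head starts $2K$ and $4K$, so that $C_0=2K$. Assume $m_h^*\le n$. We will show that $C_i\ge K$ for all $i\le h$. Then $m_h\le m_h^*$ by Lemma~\ref{defect}, and (\ref{headstart}) and Lemma~\ref{reduce} give $\err(n)\le4K$.

Suppose that $j\le h$ is the first index with $C_j<K$. By Lemma~\ref{defect} we have $m_i\le m_i^*$ for $i<j$, so $C_j\ge0$. Hence $\bar C_i\ge K/2$ and $G_i\ge0$ for all $i<j$. Put $Z_i=Y_i+\Gamma_i^*$. Then $Z_0=0$, and (\ref{identity}) and Lemma~\ref{defect} give
\begin{equation}\label{Zinc}
Z_i-Z_{i-1}\ge G_i\ge\frac K4(p_iq_i-1)\ge0,\qquad 1\le i<j.
\end{equation}

Let $i_0<j$ be the last index before $j$ with $C_{i_0}\ge2K$. Call $i$ a \emph{loss step} if $i_0\le i<j$ and $C_{i+1}<C_i$. Consider such a step. We have $i\geq1$ and $p_i>q_i$, so by (\ref{Zinc}) and (\ref{energy}),
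\[ Z_i-Z_{i-1}\ge\frac K4\Big(\frac{\Gamma_i^*}{\bar\chi_i}\Big)^2. \]
Since $C_{i+1}<2K\le\psi_{i+1}$, we have $\bar\chi_i\le\chi_{i+1}\le2\psi_{i+1}\le4\bar\psi_i$. Therefore
\[ C_i-C_{i+1}=\frac{\Gamma_i^*-Z_i}{\bar\psi_i\bar\chi_i-\frac14}\le\frac{8\Gamma_i^*}{\bar\chi_i^2}\le\frac{32}K\cdot\frac{Z_i-Z_{i-1}}{\Gamma_i^*}. \]
Moreover $Y_i<0$, so $0\le Z_i<\Gamma_i^*\le n$. Every nonzero term of $\Gamma_i^*$ is at least $1$, so $\Gamma_i^*\ge(1+Z_i)/2$. We conclude that
\[ C_i-C_{i+1}\le\frac{64}K\cdot\frac{Z_i-Z_{i-1}}{1+Z_i}\le\frac{64}K\log\frac{1+Z_i}{1+Z_{i-1}}. \]
Now sum over the loss steps. As $Z$ is nondecreasing and is less than $n$ at the last of them,
\[ K<C_{i_0}-C_j\le\frac{64}K\log(n+1), \]
contrary to the choice of $K$.
\end{proof}

\section{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{lower}(i)]
Let $o$ have children $x,c_1,c_2$, which have $2,3,3$ children respectively, and let all other vertices have two children. Let $z$ be a child of $x$. By (\ref{fdef}) we have $f_{c_i}(4)=13/4$, so $\sigma_f(z)=1+3+13/2<11$ and $z\in D_{11}$.

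Point the rotor at $o$ to $x$, the rotor at $x$ to $z$, and the rotors at $c_1,c_2$ to $o$. Then $z$ is occupied by the fourth chip that $o$ sends to $x$. By that time $o$ has sent four chips to each $c_i$, and all eight have stayed in those branches. So $z$ is the twelfth vertex to be occupied, and $z\notin A_{11}$. With Theorem~\ref{upper}(i) this gives $\err(11)=1$.
\end{proof}

In the remaining examples every rotor other than the one at $o$ initially points to the parent of its vertex. Thus $F_v\ge f_v$ at integers, by Lemma~\ref{compare}(iii). We always take $g=F$ and $g^*=f$.

A \emph{ray} is a branch in which every vertex has one child. For a ray, (\ref{fdef}) and Lemma~\ref{turns} give $f_v(\tau_k)=F_v(\tau_k)=k$, with $f_v$ linear between consecutive $\tau_k$. Since $F_v\geq f_v$ is integer valued and nondecreasing, and $\psi$ is concave,
\begin{equation}\label{ray}
F_v(t)=\lceil\psi(t)-\tfrac12\rceil,\qquad f_v(t)\le\psi(t)-\tfrac12.
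\end{equation}

Our trees consist of a path $x_0,\ldots,x_h=o$, a ray hanging from $x_0$, and some side branches. For vertices on the ray below $x_0$, equality holds in (\ref{headstart}). Suppose that $m_h\ge m_h^*$ for head starts $L$ and $L+K$. Then Lemma~\ref{reduce}(ii), applied to the vertices at distances $L$ and $L+K$ below $x_0$, gives $\err(m_h)\ge K$. Extending the path by one vertex with no side children, which becomes the new origin, adds $1$ to both final values. Hence for \emph{every} $n\ge m_h$ we obtain a tree with $\err(n)\ge K$.

\begin{proof}[Proof of Theorem~\ref{lower}(iii)]
Let $h=K+1$ and use head starts $0$ and $K$. Attach $Q$ leaves to $x_1$ and $2K$ rays to $x_h$. Then
\[ t_h=\tau_{K+1}+KQ,\qquad t_h^*=t_h+3\tau_K,\qquad m_{h-1}^*=m_{h-1}+K. \]
Let $j=8\tau_K$, and let $Q$ be the least integer for which $t_h>\tau_j$. Then $t_h^*\le\tau_j+K+3\tau_K\le\tau_j+j/2$. Each of the $2K$ rays therefore contributes $j+1$ to $\alpha_h$ and at most $j+\frac12$ to $\alpha_h^*$. So $m_h\ge m_h^*$, while $m_h=h+1+Q+2K(j+1)=O(K^3)$. Given $n$, take $K$ to be a small constant times $n^{1/3}$.
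\end{proof}

Without leaves we follow the scenario that is extremal in the proof of Theorem~\ref{upper}(ii). We attach rays only where the rounding in (\ref{ray}) is substantial, and we double their number each time $\psi_i$ grows by a factor of $1+O(1/K)$.

\begin{lemma}\label{gadget}
For every $K\ge1$ there are integers $L,h$ and a way of attaching at most one ray to each of $x_1,\ldots,x_h$ such that, with head starts $L$ and $L+K$,
\[ m_h^*\le m_h,\qquad t_{h+1}^*\le t_{h+1}\le e^{O(K^2)}. \]
\end{lemma}

\begin{proof}
Set
\[ \lambda=5000K,\qquad M=800K\lambda+1,\qquad V_k=2^{k+8}\lambda,\qquad L=V_M^4. \]
Let $\theta_i=\lceil\psi_i-\frac12\rceil-(\psi_i-\frac12)\in[0,1)$, and call $i$ \emph{good} if $\theta_i\ge\frac12$. This depends only on the rays attached before $x_i$. Divide the indices $i\ge1$ into consecutive \emph{stages} $0,1,\ldots,M$ as follows. If $\Psi_k\geq L$ is the value of $\psi_i$ at the first index of stage $k$, then that stage has
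\[ N_k=\lfloor\Psi_k/(\lambda V_k)\rfloor \]
indices. Note that $N_k\ge V_k$ and $N_k\ge\Psi_k/(2\lambda V_k)$. In stage $0$ attach rays at the first $V_0$ indices. In stage $k\ge1$ attach rays at the first $V_{k-1}$ good indices, or at all of them if there are fewer.

\medskip
\emph{Step 1: each stage $k\ge1$ has at least $V_{k-1}$ good indices.}
Let $r_i\in\{0,1\}$ be the number of rays at $x_i$, and let $R_i=r_1+\cdots+r_i$. By (\ref{ray}) we have $\alpha_i=r_i(\psi_i-\frac12+\theta_i)$, so (\ref{speed}) reads
\[ p_i-p_{i-1}=r_i-\eta_i,\qquad \eta_i=\frac{\frac12(p_i^2+p_{i-1}^2)-1+r_i(\frac12-\theta_i)}{\psi_i}. \]
We have $\eta_i\ge0$. This is clear if $r_i=0$. If $r_i=1$, then $\eta_i<0$ would force $p_i>2$, which makes the numerator positive. Since $R_i\le V_k$ in stage $k$, it follows that throughout that stage
\begin{equation}\label{stage}
p_i\le1+R_i\le2V_k,\qquad \Psi_k\le\psi_i<\psi_{i+1}\le(1+2/\lambda)\Psi_k,\qquad \eta_i\le4V_k^2/\Psi_k.
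\end{equation}
The sum of $\eta_i$ over stages $0,\ldots,k$ is therefore at most $8V_k/\lambda\le V_k/4$.

Let $k\ge1$, and assume that the earlier stages received their full number of rays, which is $V_k/2$ in total. Then $p_{i-1},p_i\ge V_k/4$ for $i$ in stage $k$, and so $\eta_i\ge V_k^2/(64\Psi_k)$. The sum of $\eta_i$ over stage $k$ is thus at least $V_k/(128\lambda)\ge4$. In other words, $p_i-R_i$ decreases by at least $4$ during the stage, and by (\ref{stage}) it does so in steps of size at most $1/(16V_k)$. Hence the stage contains $4V_k$ consecutive indices at which $p_i$ lies in $[\frac14,\frac12]$ modulo $1$.

An index $i$ fails to be good exactly when $\psi_i-\frac12$ lies in $(\frac12,1]$ modulo $1$. Two successive increments from $[\frac14,\frac12]$ cannot both keep a point in this arc. So of any three consecutive indices in our run, one is good. This gives at least $V_k$ good indices, and Step~1 follows by induction.

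\medskip
\emph{Step 2: the lead is lost.}
Suppose that $C_i>0$ for all $i$ up to and including the first index after stage $M$. Let $\kappa=(1+K/L)^2$. We have $t_0^*\le\kappa t_0$ and $m_0^*\le\kappa m_0$, and $f_v(\kappa t)\le\kappa f_v(t)\le\kappa F_v(t)$. By induction, $t_i^*\le\kappa t_i$ and $m_i^*\le\kappa m_i$ for all $i$. Hence $\chi_i\le(1+K/L)\psi_i$ and $q_i\le\kappa p_i$, and therefore
\begin{equation}\label{apriori}
C_i\le K\psi_i/L,\qquad \chi_i\le2\psi_i,\qquad C_{i+1}-C_i=q_i-p_i\le 6KV_M/L\le1.
\end{equation}
By (\ref{stage}) we have $\psi_i\le2L$ up to the first index of stage $2$, so $C_i\le2K$ up to that index.

Let $i$ be in stage $k\ge2$, and assume that $C_j\le2K$ for all $j\le i$. For $j\le i$, (\ref{apriori}) gives $q_j\le2p_j$ and $\bar C_j\le3K$, so $0\le G_j\le3Kp_j^2$. By (\ref{stage}),
\[ 2\sum_{j=1}^iG_j\le24K\sum_{l=0}^kN_lV_l^2\le\frac{48K}\lambda\Psi_kV_k\le\frac{\Psi_kV_k}{100}. \]
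On the other hand, by (\ref{ray}),
\[ \chi_j\alpha_j-\psi_j\alpha_j^*\ge r_j(\chi_j\theta_j-C_j/2)\ge r_j(\chi_j\theta_j-K). \]
There are at most $V_k$ rays up to index $i$. The $V_k/4$ rays of stage $k-1$ are at good indices, and each has $\chi_j\theta_j\ge\Psi_{k-1}/2\ge\Psi_k/4$. Thus
\[ \sum_{j=1}^i(\chi_j\alpha_j-\psi_j\alpha_j^*)\ge\frac{\Psi_kV_k}{16}-KV_k\ge\frac{\Psi_kV_k}{20}. \]
Summing (\ref{identity}), we obtain $Y_i\le-\Psi_kV_k/25$. Since $\bar\psi_i\bar\chi_i\le8\Psi_k^2$, this gives
\[ C_{i+1}-C_i\le-\frac{V_k}{200\Psi_k}. \]
In particular $C_{i+1}\le2K$, so by induction this estimate holds throughout stages $2,\ldots,M$. Each of these $800K\lambda$ stages lowers $C_i$ by at least $1/(400\lambda)$. The total decrease is at least $2K$, which contradicts our supposition.

Let $h$ be the first index with $C_{h+1}\le0$. Then $t_h^*>t_h$ and $t_{h+1}^*\le t_{h+1}$, so $m_h^*\le m_h$. Finally, $\psi_{h+1}\le2^{M+2}L=e^{O(K^2)}$ by (\ref{stage}).
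\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(ii)]
Let $H_K$ be the tree of Lemma~\ref{gadget}, rooted at $x_h$. It has no leaves, each of its vertices has at most two children, and $m_h\le t_{h+1}\le e^{O(K^2)}$. Given $n$, take $K$ to be a small constant times $\sqrt{\log n}$ and extend the path as described above. This proves the first assertion.

For the second, take an infinite path $o=y_0,y_1,\ldots$, and for each $K\ge1$ attach the root of $H_K$ as a child of $y_K$. Continue the two solutions for $H_K$ through $y_K,\ldots,y_0$. Since $F_v\ge f_v$ on every branch, the inequalities $t_i^*\le t_i$ and $m_{i-1}^*\le m_{i-1}$ persist. So $\err(n_K)\ge K$ by Lemma~\ref{reduce}(ii), where $n_K$ is the value of $m_i$ at the origin. Each of these $K+1$ vertices has at most one side child, so at each of them $m_i\le3t_i$ and $t_{i+1}\le4t_i$. Hence $K\le n_K\le4^{K+1}e^{O(K^2)}$, which completes the proof.
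\end{proof}

\section{Concluding Remark}

Theorems~\ref{upper} and~\ref{lower} give the worst case within each class of trees, but they do not determine the error on an individual tree with vertices of degree two. The trees of Lemma~\ref{gadget} are carefully tuned, and we would expect natural examples to behave better. Which leafless trees have $\err(n)$ bounded uniformly in $n$ and in the initial rotors? In particular, is this so for a supercritical Galton--Watson tree in which every vertex has at least one child, and has exactly one with positive probability?

\end{document}
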